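\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{ste}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}

\title{The Kato square root problem on subanalytic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Kato square root estimate for elliptic systems in divergence form, with bounded measurable complex coefficients, on every bounded subanalytic domain or manifold. The boundary conditions may be of Neumann or of mixed type, the singularities are arbitrary, and the measure may carry a subanalytic weight. In particular, we need neither an extension operator, nor the doubling property, nor a Poincar\'e inequality on balls. The result follows from a general criterion: the estimate holds as soon as Sobolev functions can be approximated locally, with square summable errors, by spaces of bounded dimension.
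\end{abstract}
\maketitle

\section{Introduction}

Let $L=-\operatorname{div}A\nabla$ be an elliptic operator with bounded measurable complex coefficients, defined by a form on a closed subspace $V$ of $W^{1,2}$. The square root problem, which goes back to T.~Kato \cite{kato} and J.-L.~Lions \cite{lions}, asks whether the domain of $L^{1/2}$ is $V$. On $\R^n$, it was solved by Auscher, Hofmann, Lacey, McIntosh, and Tchamitchian \cite{ahlmt}. On domains and manifolds, the known answers require geometric assumptions which already fail for simple sets defined by polynomial inequalities.

In this article, we solve the problem on all bounded subanalytic manifolds (Theorem \ref{thm_main} and Corollary \ref{cor_hom}). This includes every bounded semialgebraic open set, as well as the regular part of every real or complex projective variety of pure dimension. The part of the boundary carrying the Dirichlet condition can be any closed set, possibly empty.

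\medskip
\noindent{\bf Earlier results.} The pure Dirichlet and Neumann problems on Lipschitz domains were treated in \cite{at}, and mixed problems in \cite{akm1,eht}. The most general result on domains that we know of is due to Bechtel, Egert, and Haller-Dintelmann \cite{beh}. It requires the Dirichlet part to be Ahlfors--David regular and the domain to be locally uniform near the Neumann part. Robin conditions on locally uniform domains are studied in \cite{ber}. Local uniformity excludes all outward cusps.

On manifolds, the estimate is known in the compact case \cite{akm2}, under bounds on the Ricci curvature and the injectivity radius \cite{bm}, and for uniformly equivalent metrics \cite{ban}. Recently, Brocchi and Ros\'en \cite{brr} proved it on cylinders and derived it for a class of manifolds whose injectivity radius is zero. Muckenhoupt $A_2$ weights on $\R^n$ are dealt with in \cite{cr}.

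A subanalytic set can be collapsed in a number of directions that varies with the point and the scale, and parts of very different thickness can be attached to each other. Take for instance a cone with a thin fin:
$$\{0<x<1,\ -x<y<0,\ |z|<x\}\cup\{0<x<1,\ |y|<x,\ |z|<x^2\}.$$
The balls of radii $x/4$ and $x$ centered at $(x,x/2,0)$ meet this domain in sets whose volumes have orders $x^4$ and $x^3$. The Lebesgue measure is thus not doubling on it. Since the known proofs rest on a $T(b)$ argument for a locally doubling measure, a different method is needed.

\medskip
\noindent{\bf The method.} We isolate a property, called (D) after Dorronsoro's theorem on affine approximation \cite{dor}. It asks that to each dyadic cube be attached a space of functions of bounded dimension, which approximates Sobolev functions near this cube with square summable errors. The approximating functions need not be continuous and the spaces need not be nested. The property can therefore be checked separately on the pieces of a finite partition, regardless of how they are glued. We verify it for subanalytic manifolds (Proposition \ref{pro_D}) by means of a bi-Lipschitz preparation lemma of G.~Valette \cite{val} and the Brascamp--Lieb inequality \cite{bl}.

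We then show that (D) implies the square root estimate (Theorem \ref{thm_criterion}). Given $u\in V$, we must approximate $u$, at each place and scale, by a function $g$ for which $Lg$ is small. We produce finitely many candidates by minimizing quadratic functionals, whose minima telescope from one scale to the next. The minimizers depend on a parameter through the resolvent of a single operator. Property (D) forces an approximate linear relation between them, which allows us to express $u$ in terms of the candidates. The idea of removing a parameter from a resolvent by a polynomial argument is due to Culiuc and Treil \cite{ct}, who used it for the Carleson embedding theorem with matrix weights. Our proof involves no stopping time and does not use the result of \cite{ahlmt}.

\section{Notation and conventions}

All the manifolds are $\mathcal C^\infty$ submanifolds of $\R^n$ without boundary, not necessarily closed or connected, endowed with the induced metric. Open subsets of $\R^n$ are a special case.

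\begin{itemize}
\item $|x|$, euclidean norm, and $x^\gamma:=x_1^{\gamma_1}\cdots x_m^{\gamma_m}$ for $x\in(0,\infty)^m$ and $\gamma\in\R^m$. Such a function is called a {\bf monomial}.
\item Lipschitz and bi-Lipschitz mappings are understood with respect to the euclidean distance of the ambient spaces.
\item $a\lesssim b$ means $a\le Cb$ for a constant $C$, and $a\sim b$ means $a\lesssim b\lesssim a$.
\item $W^{1,2}(M,\mu)$, space of the $v\in W^{1,2}_{loc}(M)$ such that $v$ and $\nabla v$ are in $L^2(\mu)$. The measure $\mu$ will always be finite, with a density locally bounded away from $0$ and $\infty$ on $M$.
\item $\Pc_d$, space of the complex polynomials in one variable of degree at most $d$, and $|p|$, euclidean norm of the coefficients of $p$.
\item $\Qc_k$, $k\in\Z$, set of the half-open dyadic cubes of side $2^{-k}$. A cube $Q$ has center $c_Q$ and side $\ell(Q)$. Sums over $Q\subset R$ run over dyadic cubes.
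\item $w_Q(x):=\exp(-|x-c_Q|/\ell(Q))$.
\end{itemize}

If $Q\subset R$ then $w_Q\lesssim w_R$. Hence, for each $\kappa>0$, we have uniformly in $j$ and $R$
\begin{equation}\label{eq_sumw}
\sum_{Q\in\Qc_j,\ Q\subset R}w_Q^{\kappa}\lesssim w_R^{\kappa/2}.
\end{equation}

We recall the {\bf Brascamp--Lieb inequality} \cite[Theorem 4.1]{bl}, in its usual form for convex domains. Let $\nu=e^{-U}ds$ be a finite measure on a convex open set, where $U$ is smooth with positive definite Hessian. For $h\in L^2(\nu)\cap W^{1,2}_{loc}$,
\begin{equation}\label{eq_bl}
\inf_{a\in\C}\int|h-a|^2d\nu\le\int\langle(\operatorname{Hess}U)^{-1}\nabla h,\nabla h\rangle\, d\nu .
\end{equation}

\section{Subanalytic manifolds and local approximation}

A subset of $\R^n$ is {\bf globally subanalytic}, or {\bf definable} for short, if it is subanalytic in the projective space containing $\R^n$. A mapping is definable if its graph is. Semialgebraic sets and bounded subanalytic sets are definable. For the basic properties, in particular cell decompositions, see \cite{livre}.

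\begin{dfn}\label{dfn_weighted}
A {\bf weighted subanalytic manifold} is a pair $(M,\mu)$, where $M\subset\R^n$ is a bounded definable manifold of dimension $m\ge1$, and $\mu$ is a finite measure whose density with respect to the Riemannian volume is $\sim$ to a continuous definable function $\rho:M\to(0,\infty)$.
\end{dfn}

The function $\rho$ may tend to $0$ or to $\infty$ at the points of $\overline M\setminus M$. The choice $\rho\equiv1$ is always allowed, since bounded definable manifolds have finite volume.

Given a cube $Q$ and a subspace $E_Q$ of $L^2(\mu)$, we set
\begin{equation}\label{eq_bQ}
b_Q(v)^2:=\frac1{\ell(Q)^2}\inf_{e\in E_Q}\int_M|v-e|^2\,w_Q\,d\mu .
\end{equation}

\begin{dfn}\label{dfn_D}
Let $M\subset\R^n$ be a bounded manifold, not necessarily definable. We say that $(M,\mu)$ has {\bf property (D)} if there are positive constants $N,C,\kappa$ and, for each dyadic cube $Q$ of $\R^n$, a subspace $E_Q\subset L^2(\mu)$ of dimension at most $N$, such that
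\begin{equation}\label{eq_D}
\sum_{j\ge k}\sum_{Q\in\Qc_j}\om(c_Q)\,b_Q(v)^2\le C\int_M|\nabla v|^2\,\om\,d\mu
\end{equation}
for all $v\in W^{1,2}(M,\mu)$, all $k\ge0$, and all $\om:\R^n\to(0,\infty)$ such that $\log\om$ is $\kappa2^k$-Lipschitz.
\end{dfn}

The following is the only fact about subanalytic sets that will be used in the next section. We prove it in section \ref{sect_proof}.

\begin{pro}\label{pro_D}
Every weighted subanalytic manifold has property (D).
\end{pro}

\section{Square root estimates}\label{sect_kato}

Throughout this section, $(M,\mu)$ has property (D). Fix $r\ge1$ and let $H:=L^2(\mu)^r$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$.

By a {\bf form domain}, we mean a closed subspace $V$ of $W^{1,2}(M,\mu)^r$ which is dense in $H$ and stable under multiplication by Lipschitz functions on $\R^n$. The whole space is a form domain, and corresponds to the Neumann condition. More generally, given any closed set $\Gamma\subset\overline M\setminus M$, the closure of the set of the functions vanishing near $\Gamma$ is a form domain. It corresponds to mixed conditions with Dirichlet part $\Gamma$.

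Fix a form domain $V$ and set $Du:=(u,\nabla u)$ for $u\in V$. Let $A$ be a measurable field of complex linear endomorphisms of the bundle in which $Du$ takes its values. We assume that there are positive constants $\lambda$ and $\Lambda$ such that
\begin{equation}\label{eq_ell}
|A|\le\Lambda\quad\mbox{and}\quad\operatorname{Re}\langle ADu,Du\rangle\ge\lambda\|Du\|^2\quad\mbox{for all }u\in V.
\end{equation}
Let $L:=D^*AD$ be the operator on $H$ associated with the form $\langle ADu,Dv\rangle$. It is an elliptic system with lower order terms, and is invertible and maximal sectorial. We also set $S:=D^*D$.

Unless otherwise stated, the constants of this section depend only on $(M,\mu)$, $r$, $\lambda$, and $\Lambda$.

\subsection{Some weighted estimates}

Let $\delta\in(0,1)$. A pair $(\om,t)$, where $t>0$ and $\om$ is a bounded positive function on $\R^n$, is {\bf admissible} if $\log\om$ is $\frac\delta t$-Lipschitz. We write $\langle\cdot,\cdot\rangle_\om$ and $\|\cdot\|_\om$ for the inner product and the norm of $L^2(\om\mu)$. As $M$ is bounded, this norm is equivalent to $\|\cdot\|$, with constants depending on $\om$.

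To an admissible pair we attach three Hilbertian norms. For $v\in H$, let
$$K(v)^2:=\inf_{v_1\in V}\big(\|Dv_1\|_\om^2+t^{-2}\|v-v_1\|_\om^2\big).$$
Thus $K(v)\le t^{-1}\|v\|_\om$, and $K(v)\le\|Dv\|_\om$ if $v\in V$. On $X:=\dom S$ and $Y:=\dom L$, we use the complete norms
$$\|f\|_X^2:=\|Df\|_\om^2+t^2\|Sf\|_\om^2,\qquad\|g\|_Y^2:=\|Dg\|_\om^2+t^2\|Lg\|_\om^2 .$$
Define $P_X:V\to X$ and $P_Y:V\to Y$ by
$$\langle P_Xv,f\rangle_X=\langle Dv,Df\rangle_\om,\qquad\langle P_Yv,g\rangle_Y=\langle Dv,Dg\rangle_\om,$$
for all $f\in X$ and $g\in Y$. The restrictions $P_Y:X\to Y$ and $P_X:Y\to X$ are contractions adjoint to each other. The operator
$$G:=P_XP_Y:X\to X$$
is therefore self-adjoint and satisfies $0\le G\le1$.

\begin{lem}\label{lem_weighted}
If $\delta$ is small enough then, uniformly in the admissible pair $(\om,t)$:
\begin{enumerate}[(i)]
\item For $v\in H$ and $g=(1+t^2L)^{-1}v$, we have $\|g\|_Y\lesssim K(v)$ and $\|g\|_\om\lesssim\|v\|_\om$.
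\item For $f\in X$ and $g\in Y$, we have
$$\|f\|_X\lesssim K(f)+t\|Sf\|_\om,\qquad\|g\|_Y\lesssim K(g)+t\|Lg\|_\om.$$
\item For $v\in V$, we have $K(v)\le2\|P_Xv\|_X$.
\item For $f\in X$, we have $\|f\|_X\lesssim\|Gf\|_X+t\|Sf\|_\om$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof, the constants are independent of the small number $\delta$. Let $a(h,h'):=\langle ADh,Dh'\rangle+t^{-2}\langle h,h'\rangle$. For $h\in V$, the functions $\om h$ and $\tilde h:=\om^{1/2}h$ belong to $V$. Both $\om^{1/2}Dh$ and $\om^{-1/2}D(\om h)$ differ from $D\tilde h$ by at most $\frac\delta t|\tilde h|$. Applying (\ref{eq_ell}) to $\tilde h$, we get for $\delta$ small
\begin{equation}\label{eq_coercive}
\|Dh\|_\om^2+t^{-2}\|h\|_\om^2\lesssim\operatorname{Re}a(h,\om h).
\end{equation}

Let $v$ and $g$ be as in $(i)$, take $v_1\in V$, and put $h:=g-v_1$. We have
$$a(h,\om h)=t^{-2}\langle v-v_1,h\rangle_\om-\langle ADv_1,D(\om h)\rangle,$$
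so that (\ref{eq_coercive}) gives
$$\|Dh\|_\om+t^{-1}\|h\|_\om\lesssim\|Dv_1\|_\om+t^{-1}\|v-v_1\|_\om .$$
Since $tLg=t^{-1}(v-g)$, the first inequality of $(i)$ follows by taking the infimum over $v_1$. The second one is obtained with $v_1=0$.

Applying $(i)$ to $v=g+t^2Lg$ gives the second inequality of $(ii)$. The first one is the special case where $A$ is the identity.

For $h\in V$ and $f\in X$, the identity $\langle D(\om h),Df\rangle=\langle h,Sf\rangle_\om$ implies
\begin{equation}\label{eq_parts}
|\langle Dh,Df\rangle_\om-\langle h,Sf\rangle_\om|\le\tfrac\delta t\|h\|_\om\|Df\|_\om .
\end{equation}
Given $v\in V$, take $f:=(1+t^2S)^{-1}v$ and $h:=v-f=t^2Sf$. Then $K(v)\le\|f\|_X$, and
$$\operatorname{Re}\langle P_Xv,f\rangle_X=\|Df\|^2_\om+\operatorname{Re}\langle Dh,Df\rangle_\om\overset{(\ref{eq_parts})}\ge\tfrac12\|f\|_X^2,$$
which proves $(iii)$.

Finally, let $f\in X$ and $g:=(1+t^2L)^{-1}f$. By $(i)$, both $\|g\|_Y$ and $t^{-1}\|f-g\|_\om$ are $\lesssim\|Df\|_\om$. Hence
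\begin{align*}
\|Df\|_\om^2&=\langle P_Yf,g\rangle_Y+\langle Df,D(f-g)\rangle_\om\\
&\overset{(\ref{eq_parts})}\lesssim\big(\|P_Yf\|_Y+t\|Sf\|_\om+\delta\|Df\|_\om\big)\|Df\|_\om .
\end{align*}
For $\delta$ small, we deduce $\|f\|_X\lesssim\|P_Yf\|_Y+t\|Sf\|_\om$. As $\|P_Yf\|_Y^2\le\|Gf\|_X\|f\|_X$, this yields $(iv)$.
\end{proof}

From now on, $\delta$ is fixed so that this lemma holds.

\subsection{A martingale of weights}

Let $\varphi_k(s):=2^{k-1}e^{-2^k|s|}$, $s\in\R$. The Fourier transform of $\varphi_k$ is $(1+4^{-k}\zeta^2)^{-1}$, from which we see that
$$\varphi_k=\varphi_{k+1}*\big(\tfrac14\delta_0+\tfrac34\varphi_k\big),$$
where $\delta_0$ is the Dirac mass. Let $(\xi_k)_{k\ge0}$ be the random walk in $\R^n$ with $\xi_0=0$ and independent increments, the coordinates of $\xi_{k+1}-\xi_k$ being independent with law $\frac14\delta_0+\frac34\varphi_k(s)ds$. We set
$$\om_k(x):=\prod_{i=1}^n\varphi_k(x_i-\xi_{k,i}),\qquad t_k:=\frac{\delta}{\sqrt n}\,2^{-k}.$$
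The pair $(\om_k,t_k)$ is admissible, and for all $x\in\R^n$ and $j\ge k$
\begin{equation}\label{eq_mart}
\E[\om_j(x)\,|\,\xi_k]=\om_k(x).
\end{equation}

Let $K_k$ be the norm $K$ attached to $(\om_k,t_k)$. Let $E_k:=(E_Q)^r\subset H$, where $Q\in\Qc_k$ is the cube containing $\xi_k$. Its dimension is at most $d:=rN$, where we take $N$ to be an integer. For $v\in V$, define the Hermitian forms
$$\beta_k(v)^2:=\inf_{e\in E_k}K_k(v-e)^2,\qquad\Mc_k(v):=\E\Big[\sum_{j\ge k}\beta_j(v)^2\,\Big|\,\xi_k\Big].$$

\begin{lem}\label{lem_tail}
We have $\Mc_k(v)\lesssim\|Dv\|_{\om_k}^2$ for $v\in V$ and $k\ge0$.
\end{lem}

\begin{proof}
Choose $j_0\ge0$ such that $\sqrt n\le\kappa2^{j_0}$, with $\kappa$ as in Definition \ref{dfn_D}. Since $\beta_j(v)\le\|Dv\|_{\om_j}$, each term with $j<k+j_0$ contributes at most $\|Dv\|^2_{\om_k}$, by (\ref{eq_mart}).

If $\xi_j\in Q\in\Qc_j$ then $\om_j\lesssim2^{jn}w_Q$ and $2^{jn}\lesssim\om_j(c_Q)$. Extending $b_Q^2$ to vector valued functions by summing over the components, we obtain
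$$\beta_j(v)^2\le t_j^{-2}\inf_{e\in E_j}\|v-e\|^2_{\om_j}\lesssim\sum_{Q\in\Qc_j}\om_j(c_Q)\,b_Q(v)^2 .$$
By (\ref{eq_mart}), the conditional expectation replaces $\om_j$ with $\om_k$ in the last sum. It remains to sum over $j\ge k+j_0$ and apply (\ref{eq_D}).
\end{proof}

Fix now $u\in V$. For $z=(f,g)\in X\times Y$ and $s\in\{1,\dots,d\}$, we set, with $\om=\om_k$ and $t=t_k$,
\begin{align*}
J^s_k(z)&:=\|D(u-f)\|_\om^2+t^2\|Sf\|_\om^2+s\big(\|D(f-g)\|_\om^2+t^2\|Sf\|_\om^2+t^2\|Lg\|_\om^2\big),\\
J^0_k(z)&:=\|D(u-f)\|_\om^2+t^2\|Sf\|_\om^2+\|Dg\|_\om^2+t^2\|Lg\|_\om^2 .
\end{align*}
The quadratic part of each of these functionals is $\sim\|f\|_X^2+\|g\|_Y^2$. Thus $J_k^s$ has a unique minimizer $z_k^s=(f_k^s,g_k^s)$. The factor of $s$ equals
$$\|g-P_Yf\|_Y^2+\langle(1-G)f,f\rangle_X,$$
and the first two terms add up to $\|f-P_Xu\|_X^2$ plus a constant. Consequently,
\begin{equation}\label{eq_minimizers}
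f_k^s=(1+s-sG)^{-1}P_Xu\quad(s\ge0),\qquad g_k^s=P_Yf_k^s\quad(s\ge1),
\end{equation}
the operators being those attached to $(\om_k,t_k)$. All our forms are Borel functions of $\xi_k$ on fixed separable spaces, so the minimizers are measurable.

We measure the errors by the seminorm $\pi_k$ defined by
$$\pi_k(f,g)^2:=\beta_k(f)^2+\beta_k(g)^2+t_k^2\|Sf\|_{\om_k}^2+t_k^2\|Lg\|_{\om_k}^2 .$$
The next lemma plays the role of the Carleson embedding theorem. Its proof adapts the idea of \cite{ct} mentioned in the introduction.

\begin{lem}\label{lem_embedding}
For each $s\in\{0,\dots,d\}$, we have $\sum_{k\ge0}\E\,\pi_k(z_k^s)^2\lesssim\|Du\|^2$.
\end{lem}

\begin{proof}
Fix $s$ and put $l:=2d+1$. For $\sigma\in\{1,\dots,l\}$, let $z_{k,\sigma}$ be the minimizer of
$$J_{k,\sigma}(f,g):=J_k^s(f,g)+\sigma\big(\Mc_k(f)+\Mc_k(g)\big).$$
By (\ref{eq_mart}), the definition of $\Mc_k$, and the equality $t_{k+1}=t_k/2$, we have for every fixed $z$
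$$\E[J_{k+1,\sigma}(z)\,|\,\xi_k]\le J_{k,\sigma}(z)-\tfrac34\pi_k(z)^2 .$$
We may take $z=z_{k,\sigma}$, which depends only on $\xi_k$. This gives
$$\tfrac34\,\E\,\pi_k(z_{k,\sigma})^2\le\E\min J_{k,\sigma}-\E\min J_{k+1,\sigma}.$$
The functionals are nonnegative and $\min J_{0,\sigma}\le J_{0,\sigma}(0)\le\|Du\|^2$. Therefore,
\begin{equation}\label{eq_telescope}
\sum_{k\ge0}\E\,\pi_k(z_{k,\sigma})^2\le\tfrac43\|Du\|^2 .
\end{equation}
It thus suffices to prove that, for each $k$ and each value of $\xi_k$,
\begin{equation}\label{eq_claim}
\pi_k(z_k^s)\lesssim\ep:=\sum_{\sigma=1}^l\pi_k(z_{k,\sigma}).
\end{equation}

Endow $X\times Y$ with the Hilbert norm $\|\cdot\|_*$ given by the quadratic part of $J_k^s$. We have $\pi_k\lesssim\|\cdot\|_*$. By Lemma \ref{lem_tail}, the form $\Mc_k(f)+\Mc_k(g)$ is represented by an operator $T$ with $0\le T\le C_0$, where $C_0\ge1$ is a constant. Since $J_k^s(z)-\|z-z_k^s\|_*^2$ is constant, $z_{k,\sigma}=(1+\sigma T)^{-1}z_k^s$.

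Let $q(\tau):=\prod_{\sigma=1}^l(1+\sigma\tau)$ and $h:=q(T)^{-1}z_k^s$. The polynomials $q(\tau)/(1+\sigma\tau)$, $1\le\sigma\le l$, form a basis of $\Pc_{l-1}$. Hence,
\begin{equation}\label{eq_pT}
\pi_k(p(T)h)\lesssim|p|\,\ep\quad\mbox{for all }p\in\Pc_{l-1}.
\end{equation}
As $\dim\Pc_{l-1}>2d$, there is $p\in\Pc_{l-1}$ with $|p|=1$ such that both components of $p(T)h$ are orthogonal to $E_k$ for the norm $K_k$. On these components, $\beta_k$ and $K_k$ agree. By Lemma \ref{lem_weighted} $(ii)$ and (\ref{eq_pT}), we get $\|p(T)h\|_*\lesssim\ep$.

Write $p=a\,p_1p_2$, where $a\in\C$, the polynomial $p_1$ is monic with roots of modulus at most $2C_0$, and $p_2$ is a product of factors $1-\tau/\alpha$ with $|\alpha|>2C_0$. The coefficients of $p_1$ and $p_2$ are bounded, so $|a|\gtrsim1$. Moreover, $p_2(T)$ has an inverse of norm at most $2^l$. The monic polynomial $p_3:=\tau^{l-\deg p_1}p_1$ therefore satisfies $\|p_3(T)h\|_*\lesssim\ep$.

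Finally, $q-l!\,p_3$ is a bounded element of $\Pc_{l-1}$, and
$$z_k^s=(q-l!\,p_3)(T)h+l!\,p_3(T)h .$$
Together with (\ref{eq_pT}), this yields (\ref{eq_claim}).
\end{proof}

\subsection{The square root theorems}

\begin{thm}\label{thm_criterion}
Assume that $(M,\mu)$ has property (D). For every form domain $V$ and every $A$ satisfying (\ref{eq_ell}), we have $\dom L^{1/2}=V$, and $\|L^{1/2}u\|\sim\|Du\|$ for $u\in V$.
\end{thm}

\begin{proof}
Fix $u\in V$ and set $\ep_k:=\sum_{s=0}^d\pi_k(z_k^s)$. The main point is to show that, for each $k$ and each value of $\xi_k$,
\begin{equation}\label{eq_local}
\|t_kL(1+t_k^2L)^{-1}u\|_{\om_k}\lesssim\ep_k .
\end{equation}
We omit the index $k$ while proving this. Let
$$q(\tau):=\prod_{s=1}^d(1+s-s\tau),\qquad q_s(\tau):=\frac{q(\tau)}{1+s-s\tau},\qquad h:=q(G)^{-1}P_Xu .$$
The polynomials $q_1,\dots,q_d$ form a basis of $\Pc_{d-1}$, and together with $q_0=q$ they form a basis of $\Pc_d$. By (\ref{eq_minimizers}), $f^s=q_s(G)h$. Hence,
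\begin{equation}\label{eq_pG}
\beta(p(G)h)+t\|Sp(G)h\|_\om\lesssim|p|\,\ep\quad\mbox{for all }p\in\Pc_d .
\end{equation}
As $\dim\Pc_d>d$, there is $p\in\Pc_d$ with $|p|=1$ such that $p(G)h$ is orthogonal to $E$ for the norm $K$. By Lemma \ref{lem_weighted} $(ii)$ and (\ref{eq_pG}),
\begin{equation}\label{eq_relation}
|p|\sim1\quad\mbox{and}\quad\|p(G)h\|_X\lesssim\ep .
\end{equation}

We now remove the small roots of $p$. By Lemma \ref{lem_weighted} $(iv)$, there is a constant $\alpha_0\in(0,1)$ such that for $|\alpha|\le\alpha_0$ and $f\in X$
$$\|f\|_X\lesssim\|(G-\alpha)f\|_X+t\|Sf\|_\om .$$
If $p=(\tau-\alpha)\tilde p$ with $|\alpha|\le\alpha_0$, we apply this to $f=\tilde p(G)h$. In view of (\ref{eq_pG}), the polynomial $\tilde p$ again satisfies (\ref{eq_relation}). After at most $d$ such steps, we may assume that $p$ has no root of modulus at most $\alpha_0$. Writing $p=p(0)\prod(1-\tau/\alpha)$, we see that $|p(0)|\gtrsim1$.

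The polynomial $q-\frac{q(0)}{p(0)}p$ is then a bounded element of $\Pc_d$ vanishing at $0$. It can be written $\tau\sum_{s=1}^da_sq_s(\tau)$ with $|a_s|\lesssim1$. Set
$$g:=\sum_{s=1}^da_sg^s\in\dom L .$$
By (\ref{eq_minimizers}), $P_Xg^s=Gq_s(G)h$, so that $P_X(u-g)=\frac{q(0)}{p(0)}p(G)h$. Lemma \ref{lem_weighted} $(iii)$ and (\ref{eq_relation}) give $K(u-g)\lesssim\ep$. We also have $t\|Lg\|_\om\lesssim\ep$, by definition of $\ep$. By Lemma \ref{lem_weighted} $(i)$, we conclude that
$$\|tL(1+t^2L)^{-1}u\|_\om\le\|(1+t^2L)^{-1}(u-g)\|_Y+t\|(1+t^2L)^{-1}Lg\|_\om\lesssim\ep,$$
which is (\ref{eq_local}).

Now square (\ref{eq_local}), take expectations, and sum over $k$. Since $\E\,\om_k=\om_0\sim1$ on $M$, Lemma \ref{lem_embedding} gives
$$\sum_{k\ge0}\|t_kL(1+t_k^2L)^{-1}u\|^2\lesssim\|Du\|^2 .$$
For $t\in[t_{k+1},t_k]$, the operator $(1+t_k^2L)(1+t^2L)^{-1}$ is uniformly bounded. For $t\ge t_0$, we use $\|tL(1+t^2L)^{-1}u\|\le2\|u\|/t$. We thus have
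\begin{equation}\label{eq_quadratic}
\int_0^\infty\|tL(1+t^2L)^{-1}u\|^2\,\frac{dt}t\lesssim\|Du\|^2 .
\end{equation}

The end of the proof is classical. As $L$ is maximal accretive and injective, McIntosh's quadratic estimates \cite{mc} state that
$$\|v\|^2\sim\int_0^\infty\|tL^{1/2}(1+t^2L)^{-1}v\|^2\,\frac{dt}t\qquad\mbox{for }v\in H.$$
Hence (\ref{eq_quadratic}) gives $\|L^{1/2}u\|\lesssim\|Du\|$ on $\dom L$. As $\dom L$ is dense in $V$, we get $V\subset\dom L^{1/2}$ with the same bound. This also applies to $L^*$. For $u\in\dom L$, it follows that
$$\lambda\|Du\|^2\le|\langle L^{1/2}u,(L^*)^{1/2}u\rangle|\lesssim\|L^{1/2}u\|\,\|Du\| .$$
Since $\dom L$ is a core for $L^{1/2}$, the theorem is proved.
\end{proof}

Combined with Proposition \ref{pro_D}, this gives our main result.

\begin{thm}\label{thm_main}
Let $(M,\mu)$ be a weighted subanalytic manifold, $V\subset W^{1,2}(M,\mu)^r$ a form domain, and $L$ the operator defined by measurable coefficients satisfying (\ref{eq_ell}). Then $\dom L^{1/2}=V$, and
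$$\|L^{1/2}u\|_{L^2(\mu)}\sim\|u\|_{L^2(\mu)}+\|\nabla u\|_{L^2(\mu)}\qquad\mbox{for }u\in V .$$
The constants depend only on $(M,\mu)$, $r$, $\lambda$, and $\Lambda$. In particular, they do not depend on the boundary conditions.
\end{thm}

For operators without lower order terms, the estimate takes its homogeneous form.

\begin{cor}\label{cor_hom}
Let $(M,\mu)$ and $V$ be as in Theorem \ref{thm_main}. Let $A_0$ be bounded and measurable, with $\operatorname{Re}\langle A_0\nabla u,\nabla u\rangle\ge\lambda\|\nabla u\|^2$ on $V$, and let $L_0$ be the operator associated with the form $\langle A_0\nabla u,\nabla v\rangle$ on $V$. Then $\dom L_0^{1/2}=V$ and $\|L_0^{1/2}u\|\sim\|\nabla u\|$, with constants that may also depend on $V$.
\end{cor}

\begin{proof}
Theorem \ref{thm_main} applies to $1+L_0$, whose square root has the same domain as $L_0^{1/2}$. By (\ref{eq_D}) with $\om\equiv1$, every $v\in W^{1,2}(M,\mu)$ lies within $L^2$ distance $C2^{-k}\|\nabla v\|$ of the finite dimensional space $\sum_{Q\in\Qc_k}\mathbf 1_QE_Q$. The embedding $V\subset H$ is therefore compact.

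Let $H_0:=\{u\in V:\nabla u=0\}$. This space is the kernel of both $L_0$ and $L_0^*$, so it reduces $L_0$. By compactness, $\|u\|\lesssim\|\nabla u\|$ on $V\cap H_0^\perp$. Thus $L_0$ is invertible on $H_0^\perp$, and on $V\cap H_0^\perp$ we have $\|L_0^{1/2}u\|\sim\|(1+L_0)^{1/2}u\|\sim\|\nabla u\|$. Both $L_0^{1/2}$ and $\nabla$ vanish on $H_0$.
\end{proof}

\section{Proof of Proposition \ref{pro_D}}\label{sect_proof}

We first cut $M$ into pieces whose walls and density are comparable to monomials. On such a piece, functions will be approximated by affine functions of the coordinates that are large compared to the scale, and by constants in the other coordinates.

\subsection{Monomial cells}

\begin{dfn}\label{dfn_cell}
The {\bf monomial cells} of $\R^m$ are defined by induction on $m$. The space $\R^0$ is one. For $m\ge1$, they are the sets
$$Z=\{(x',x_m)\in Z'\times\R:\ \eta(x')<x_m<\theta(x')\},$$
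where $Z'$ is a monomial cell of $\R^{m-1}$, and $\eta$ and $\theta$ are Lipschitz functions on $Z'$ such that $0\le2\eta\le\theta$, the function $\theta$ is $\sim$ to a monomial, and $\eta$ is either identically zero or $\sim$ to a monomial.
\end{dfn}

We rely on the following result of Valette, which is \cite[Lemma 5.4]{val} in the case without parameters.

\begin{lem}\label{lem_valette}
Let $\zeta_1,\dots,\zeta_p$ be nonnegative definable functions on a definable set $U\subset[-1,1]^m$. There are a definable bi-Lipschitz embedding $\Psi:[-1,1]^m\to[-1,1]^m$ and a cell decomposition of $\R^m$ compatible with $\Psi(U)$ with the following properties.
\begin{enumerate}[(i)]
\item The cells that are graphs over cells of $\R^{m-1}$ are graphs of Lipschitz functions.
\item On each cell contained in $\Psi(U)$, we have for every $j$
$$\zeta_j\circ\Psi^{-1}(x',x_m)\sim|x_m-\chi_j(x')|^{\alpha_j}a_j(x'),$$
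where $\alpha_j\in\mathbb Q$, the function $a_j$ is definable, and the graph of $\chi_j$ is a cell.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem_cells}
Let $\zeta_1,\dots,\zeta_p$ be positive definable functions on a bounded definable open set $U\subset\R^m$. Up to a null set, $U$ is a finite disjoint union of sets $\Phi(Z)$, where $Z$ is a monomial cell, $\Phi$ is bi-Lipschitz, and each $\zeta_j\circ\Phi$ is $\sim$ to a monomial on $Z$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. After a homothety and an application of Lemma \ref{lem_valette}, we may assume that
$$U=\{x'\in U',\ \phi_1(x')<x_m<\phi_2(x')\},\qquad\zeta_j\sim|x_m-\chi_j|^{\alpha_j}a_j,$$
where $\phi_1,\phi_2,\chi_j$ are Lipschitz, and for each $j$ either $\chi_j\le\phi_1$ or $\chi_j\ge\phi_2$. Cut this band along the graph of $(\phi_1+\phi_2)/2$. By symmetry, it is enough to treat the lower half, on which we use the coordinate $y:=x_m-\phi_1(x')$.

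If $\chi_j\ge\phi_2$ then $|x_m-\chi_j|\sim\chi_j-\phi_1$, which depends only on $x'$. Otherwise, $|x_m-\chi_j|\sim\max(y,\phi_1-\chi_j)$. We cut along the graphs $y=\phi_1-\chi_j$, after partitioning the base so that all the functions involved are ordered, and we discard the null sets. We obtain bands $\eta(x')<y<\theta(x')$, with $\eta$ and $\theta$ Lipschitz, on which each $\zeta_j$ is $\sim$ to a power of $y$ times a positive definable function of $x'$.

Partitioning the base again, we may assume that $\eta\equiv0$, or $0<2\eta\le\theta$, or $\theta<2\eta$. In the last case $y\sim\theta(x')$, so every $\zeta_j$ is $\sim$ to a function of $x'$. Replacing $y$ with $y-\eta$ then brings us back to the first case.

All these changes of coordinates are bi-Lipschitz. It remains to apply the induction hypothesis to the base, with the functions of $x'$ just obtained, $\theta$, and $\eta$ if it is not zero.
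\end{proof}

\subsection{Approximation on a monomial cell}

We need a version with tails of the one dimensional case of Dorronsoro's theorem \cite{dor}. Given $\kappa>0$, a bounded open interval $J$, a dyadic interval $P\subset J$, and $h\in W^{1,2}(J)$, set
$$\alpha_{P,J}(h)^2:=\frac1{\ell(P)^2}\inf_{e\ \mathrm{affine}}\int_J|h-e|^2w_P^\kappa .$$

\begin{lem}\label{lem_1d}
For every dyadic interval $R\subset J$, we have, with a constant depending only on $\kappa$,
$$\sum_{P\subset R}\alpha_{P,J}(h)^2\lesssim\int_J|h'|^2w_R^{\kappa/4}.$$
\end{lem}

\begin{proof}
Extend $h$ to $\R$ by successive reflections. Since $R\subset J$, the integral of $|h'|^2w_R^{\kappa/4}$ over $\R$ is $\lesssim$ the one over $J$.

Let $\phi$ be a smooth even function of integral $1$, supported in $[-1,1]$. Write $\phi_\ell:=\ell^{-1}\phi(\cdot/\ell)$ and $h_\ell:=h*\phi_\ell$. If $\ell(P)=\ell$, take for $e$ the first order Taylor polynomial of $h_\ell$ at $c_P$. Then $|h_\ell(x)-e(x)|^2\le|x-c_P|^3\big|\int_{c_P}^x|h_\ell''|^2\big|$, whence
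$$\alpha_{P,J}(h)^2\lesssim\int_\R F_\ell\,w_P^{\kappa/2},\qquad F_\ell:=\ell^{-2}|h-h_\ell|^2+\ell^2|h''_\ell|^2 .$$
By (\ref{eq_sumw}), the sum to be estimated is $\lesssim\sum_\ell\int F_\ell w_R^{\kappa/4}$, where $\ell\le\ell(R)$ runs over the powers of $2$.

Both terms of $F_\ell$ have the form $|\psi_\ell*h'|^2$, where $\psi$ is supported in $[-1,1]$ and $|\hat\psi(\zeta)|\lesssim\min(|\zeta|,|\zeta|^{-1})$. By Plancherel's theorem, $\sum_\ell\int_{R'}F_\ell\lesssim\int_{3R'}|h'|^2$ for each dyadic interval $R'$ of length $\ell(R)$, where $3R'$ is the concentric interval of triple length. We multiply by $w_R(c_{R'})^{\kappa/4}$ and sum over $R'$.
\end{proof}

\begin{lem}\label{lem_model}
Let $Z\subset\R^m$ be a monomial cell, endowed with a finite measure $x^\gamma dx$. There are $\kappa'>0$ and, for each dyadic cube $Q$ meeting $Z$, a space $E_Q$ of bounded functions, of dimension at most $4^m$, such that
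\begin{equation}\label{eq_model}
\sum_{Q\subset R,\ Q\cap Z\ne\emptyset}b_Q(v)^2\lesssim\int_Z|\nabla v|^2w_R^{\kappa'}x^\gamma dx
\end{equation}
for all dyadic cubes $R$ and all $v\in W^{1,2}(Z,x^\gamma dx)$.
\end{lem}

\begin{proof}
The cell $Z$ is given by inequalities $\eta_i<x_i<\theta_i$, where $\eta_i$ and $\theta_i$ depend on $x_1,\dots,x_{i-1}$. Let $\tilde\eta_i$ and $\tilde\theta_i$ be the corresponding monomials, with $\tilde\eta_i=0$ if $\eta_i=0$. For $B\ge1$, put
$$Z_B:=\{x\in(0,\infty)^m:\ B^{-1}\tilde\eta_i(x)<x_i<B\,\tilde\theta_i(x)\mbox{ for all }i\}.$$
This set is convex in the coordinates $\log x_i$. Choose $B_0$ such that $Z\subset Z_{B_0}$. Choose then $B$ such that multiplying the coordinates of a point of $Z_{B_0}$ by factors in $[\frac18,8]$ always gives a point of $Z_B$.

\begin{ste}
We reduce to the case where $v$ is defined on $Z_B$.
\end{ste}

For $0<\ep<\frac1{10}$, we construct a folding map $F=(F_1,\dots,F_m):Z_B\to Z$ with $F_i(x)\sim x_i$, all the constants being independent of $\ep$. Suppose that $F_1,\dots,F_{i-1}$ are defined. Let $\eta$ and $\theta$ be the values of $\eta_i$ and $\theta_i$ at $(F_1(x),\dots,F_{i-1}(x))$. We have $\eta/B_i<x_i<B_i\theta$ for some constant $B_i\ge1$. With $\eta':=(1+\ep)\eta$, $\theta':=(1-\ep)\theta$, and $\tau_i:=1/(10B_i)$, set
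$$F_i(x):=\begin{cases}\eta'+\tau_i(\eta'-x_i)&\mbox{if }x_i<\eta',\\x_i&\mbox{if }\eta'\le x_i\le\theta',\\\theta'-\tau_i(x_i-\theta')&\mbox{if }x_i>\theta'.\end{cases}$$
Since $2\eta\le\theta$, we have $\eta<F_i(x)<\theta$ and $F_i(x)\sim x_i$, as required.

The map $F$ is Lipschitz and at most $3^m$-to-one. Its Jacobian matrix is triangular, with diagonal entries $1$ or $-\tau_i$. By the area formula,
\begin{equation}\label{eq_fold}
\int_{Z_B}(h\circ F)\,x^\gamma dx\lesssim\int_Zh\,x^\gamma dx\qquad\mbox{for }h\ge0 .
\end{equation}
In particular, $Z_B$ has finite measure. By local smooth approximation, we also see that $v\circ F\in W^{1,2}(Z_B,x^\gamma dx)$, with $|\nabla(v\circ F)|\lesssim|\nabla v|\circ F$.

On any compact subset of $Z$, the map $F$ is the identity for $\ep$ small. This has two consequences. First, $v\circ F$ tends weakly to $v$ in $L^2(Z,x^\gamma dx)$ as $\ep\to0$, so that $b_Q(v)\le\liminf b_Q(v\circ F)$. Secondly, if $R$ meets $Z$ then $F$ fixes a point of $R$ for $\ep$ small, so that $w_R\lesssim(w_R\circ F)^{\kappa_1}$ for a constant $\kappa_1>0$. In view of (\ref{eq_fold}), it is enough to prove (\ref{eq_model}) for $v\in W^{1,2}(Z_B,x^\gamma dx)$, with the right-hand side integrated over $Z_B$.

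\begin{ste}
We define $E_Q$ and split the error.
\end{ste}

Let $Q=Q_1\times\dots\times Q_m$ meet $Z$, and denote its center by $c$ and its side by $\ell$. If $Q_i\ne[0,\ell)$ then $Q_i\subset[2^{a_i},2^{a_i+1})$ for a unique $a_i\in\Z$. Put $J_a:=(2^{a-1},2^{a+2})$ and, for $x\in Z$,
$$I(x):=\{i:\ Q_i\ne[0,\ell)\mbox{ and }x_i\in J_{a_i}\}.$$
The sets $Z^I:=\{x\in Z:I(x)=I\}$ form a partition of $Z$. We let $E_Q$ consist of the functions whose restriction to each $Z^I$ is a polynomial of degree at most one in each variable.

Fix $I$ such that $Z^I\neq\emptyset$. If $x\in Z^I$ and $i\notin I$ then $x_i+c_i\le3|x_i-c_i|+\ell$. With $\kappa:=1/(3m)$, we therefore have on $Z^I$
$$w_Q(x)\lesssim W(x):=\prod_{i\in I}e^{-\kappa|x_i-c_i|/\ell}\prod_{i\notin I}e^{-\kappa(x_i+c_i)/\ell}.$$

Let $O':=\prod_{i\in I}J_{a_i}$, and let $O''$ be the set of the $x''=(x_i)_{i\notin I}$ such that $O'\times\{x''\}$ meets $Z_{B_0}$. In logarithmic coordinates, $O''$ is the projection of a convex open set, and is thus convex and open. By the choice of $B$,
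$$Z^I\subset O'\times O''\subset Z_B .$$
On $O'\times O''$, the measure $Wx^\gamma dx$ is $\sim$ to the product measure
$$\nu:=W(x)\prod_{i\in I}2^{a_i\gamma_i}\prod_{i\notin I}x_i^{\gamma_i}\,dx .$$
In $L^2(\nu)$, let $\Pi_i$, $i\in I$, be the orthogonal projection onto the functions that are affine in $x_i$. Let $\Pi''$ be the one onto the functions independent of $x''$. These projections commute, and the range of their product consists of polynomials of degree at most one in each variable. The contribution of $Z^I$ to $b_Q(v)^2$ is consequently
\begin{equation}\label{eq_split}
\lesssim\ell^{-2}\|v-\Pi''v\|^2_{L^2(\nu)}+\sum_{i\in I}\ell^{-2}\|v-\Pi_iv\|^2_{L^2(\nu)} .
\end{equation}

\begin{ste}
We sum the first term of (\ref{eq_split}).
\end{ste}

In the coordinates $s_i=\log x_i$, the factor of $\nu$ on $O''$ is a constant multiple of $e^{-U}ds$, where
$$U(s)=\sum_{i\notin I}\Big(\frac\kappa\ell e^{s_i}-(\gamma_i+1)s_i\Big).$$
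The Hessian of $U$ is diagonal with entries $\kappa x_i/\ell$, whatever the exponents $\gamma_i$ are. Since $\pa_{s_i}=x_i\pa_i$, inequality (\ref{eq_bl}) gives
\begin{align*}
\ell^{-2}\|v-\Pi''v\|^2_{L^2(\nu)}&\le\sum_{i\notin I}\int\frac{x_i}{\kappa\ell}|\pa_iv|^2d\nu\\
&\lesssim\sum_{i=1}^m\int_{Z_B}\frac{x_i}\ell e^{-\kappa x_i/2\ell}\,|\pa_iv|^2\,w_Q^{\kappa/2}x^\gamma dx .
\end{align*}
We first sum over the cubes $Q\subset R$ of side $\ell$, using (\ref{eq_sumw}). We then sum over $\ell$, using $\sum_{\ell\in2^\Z}\frac{x_i}\ell e^{-\kappa x_i/2\ell}\lesssim1$. The total is $\lesssim\int_{Z_B}|\nabla v|^2w_R^{\kappa/4}x^\gamma dx$.

\begin{ste}
We sum the remaining terms of (\ref{eq_split}).
\end{ste}

Fix $i$, and let a hat denote the omission of the $i$-th coordinate. For $a\in\Z$, let $O_a:=\{\hat x:J_a\times\{\hat x\}\subset Z_B\}$. If $i\in I$ and $a_i=a$ then
$$\ell^{-2}\|v-\Pi_iv\|^2_{L^2(\nu)}\lesssim\int_{O_a}\alpha_{Q_i,J_a}\big(v(\cdot,\hat x)\big)^2\,w_{\hat Q}^\kappa(\hat x)\,2^{a\gamma_i}\hat x^{\hat\gamma}\,d\hat x .$$
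Keeping $Q_i$ fixed, we sum over $\hat Q\subset\hat R$. By (\ref{eq_sumw}), this replaces $w_{\hat Q}^\kappa$ with $w_{\hat R}^{\kappa/2}$.

The intervals $Q_i$ with $a_i=a$ are contained in $R_{i,a}:=R_i\cap[2^a,2^{a+1})$, which is a dyadic interval contained in $J_a$ when it is not empty. We sum over them by means of Lemma \ref{lem_1d}. As $w_{R_{i,a}}\lesssim w_{R_i}$, the result is
$$\lesssim\int_{J_a\times O_a}|\pa_iv|^2\,w_R^{\kappa/4}x^\gamma dx .$$
Each point belongs to at most three of the intervals $J_a$. Summing over $a$, $i$, and $I$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro_D}]
By the Lipschitz cell decomposition theorem (see \cite{kur} or \cite[section 3.1]{livre}), $M$ is, up to a null set, a finite disjoint union of open subsets, each of which is, after an orthogonal change of coordinates, the graph of a Lipschitz definable map on an open subset of $\R^m$. We apply Lemma \ref{lem_cells} to the function induced by $\rho$ on each of these open sets. This splits $M$, up to a null set, into finitely many pieces $M'=\Phi(Z)$, where $Z$ is a monomial cell, $\Phi$ is bi-Lipschitz, and the pull-back of $\mu$ is $\sim x^\gamma dx$.

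We will take for $E_Q$ the direct sum of spaces of functions on the pieces. It is therefore enough to prove (\ref{eq_D}) for one piece $M'$.

Let $Q\in\Qc_j$ be a cube of $\R^n$, $\ell:=2^{-j}$, and let $d_Q$ be the distance from $c_Q$ to $M'$. Pick $x_Q\in M'$ with $|x_Q-c_Q|\le d_Q+\ell$. For $x\in M'$, we have
$$|x-c_Q|\ge\tfrac12d_Q+\tfrac14|x-x_Q|-\tfrac14\ell .$$
Fix $j_1\ge0$ such that $2^{j_1}$ is at least four times the Lipschitz constant of $\Phi^{-1}$. Let $Q'$ be the dyadic cube of $\R^m$ of side $2^{j_1}\ell$ containing $\Phi^{-1}(x_Q)$. Then $w_Q\circ\Phi\lesssim e^{-d_Q/2\ell}w_{Q'}$. With $E_{Q'}$ given by Lemma \ref{lem_model}, set $E_Q:=\{e\circ\Phi^{-1}:e\in E_{Q'}\}$, so that
\begin{equation}\label{eq_transfer}
b_Q(v)^2\lesssim e^{-d_Q/2\ell}\,b_{Q'}(v\circ\Phi)^2 .
\end{equation}

Let now $\log\om$ be $\kappa2^k$-Lipschitz, where $\kappa\le\frac14$, and let $j\ge k$. By McShane's extension theorem, $\om\circ\Phi$ extends to a positive function $\om'$ on $\R^m$ whose logarithm is $C\kappa2^k$-Lipschitz. The points $x_Q$ of the cubes $Q$ giving rise to a given $Q'$ lie in a ball of radius $C\ell$. The sum of $\om(c_Q)e^{-d_Q/2\ell}$ over these cubes is thus $\lesssim\om'(c_{Q'})$.

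We group the cubes $Q'$ according to their ancestor $R$ of side $2^{j_1-k}$, on which $\om'\sim\om'(c_R)$. By (\ref{eq_transfer}) and Lemma \ref{lem_model},
$$\sum_{j\ge k}\sum_{Q\in\Qc_j}\om(c_Q)b_Q(v)^2\lesssim\int_Z|\nabla(v\circ\Phi)|^2\Big(\sum_R\om'(c_R)w_R^{\kappa'}\Big)x^\gamma dx .$$
If $\kappa$ is small enough, depending only on $\Phi$ and $\kappa'$, the sum in parentheses is $\lesssim\om'$. The right-hand side is then $\lesssim\int_{M'}|\nabla v|^2\om\,d\mu$, which proves (\ref{eq_D}).
\end{proof}

\end{document}
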